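# Every Borel Wadge degree contains an ω-power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkel proved that an ω-context-free language, even the ω-power of a one-counter language, can be a complete analytic set, and that Borelness of ω-context-free languages is undecidable. We show that every Borel subset of Cantor space is Wadge equivalent to an ω-power, and that every hyperarithmetical set is Wadge equivalent to the ω-power of a one-counter language. The Borel ranks of ω-powers of context-free languages have supremum exactly $\delta^1_2$. We also determine the exact degree of the Borelness problem, both for these ω-powers and for all ω-context-free languages.

## 1. Introduction

For a set $V$ of nonempty finite words, $V^\omega$ is the set of infinite concatenations of words of $V$. We write $A\le B$ if $A=f^{-1}(B)$ for a continuous $f$, and $A\equiv B$ (*Wadge equivalence*) if $A\le B\le A$. For a finite word $u$, let $u^{-1}A=\{x: ux\in A\}$.

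The classes $\mathbf\Sigma^0_\xi,\mathbf\Pi^0_\xi$ are boldface, and $\Sigma^1_n,\Pi^1_n,\Delta^1_n$ are lightface. The ordinal $\delta^1_2$ is the supremum of the order types of $\Delta^1_2$ well-orderings of $\omega$.

### Previous results

Finkel [4] constructed a complete analytic ω-context-free language (ω-CFL) of the form $V^\omega$, with $V$ a one-counter language. He deduced that it is undecidable whether an ω-CFL is Borel. He later showed that this problem is $\Pi^1_2$-hard [6] and not $\Pi^1_2$ [7].

He also showed that ω-CFLs have the same Borel Wadge degrees as $\Sigma^1_1$ sets [5]. By Kechris, Marker and Sami [12], the supremum of their Borel ranks is therefore an ordinal $\gamma^1_2>\delta^1_2$.

Every ω-CFL is a finite union of sets $UV^\omega$ with $U,V$ context-free, but much less was known about the ω-powers themselves.

* **Arbitrary $V$.** Finkel and Lecomte obtained complete ω-powers for all $\mathbf\Sigma^0_\xi$ and $\mathbf\Pi^0_\xi$, and for certain difference classes [8, 10]. Vishnikin [17] recently obtained a $\mathbf\Delta^0_2$ ω-power of infinite difference rank.
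* **One-counter $V$.** Complete ω-powers were known for $\mathbf\Sigma^0_k$ and $\mathbf\Pi^0_k$ [9], and for the difference classes $D_{2n-1}(\mathbf\Pi^0_k)$ [3], with $n,k$ finite.
* **Context-free $V$.** Duparc and Finkel [2] gave a Borel example above $\mathbf\Delta^0_\omega$.

The papers [9] and [3] suggest that every Borel class of recursive rank should have a complete ω-power of a one-counter language. Duparc, Finkel and Lecomte [3] also ask whether such an ω-power can be Borel of non-recursive rank.

### New results

Call a language *one-turn* if it is accepted by a nondeterministic real-time one-counter automaton that never increments its counter after decrementing it. These form a subclass of the one-counter languages.

**Theorem A.** Every Borel set $B\subseteq2^\omega$ is Wadge equivalent to $V^\omega$ for some $V\subseteq\{0,1\}^+$.

**Theorem B.** If $B$ is $\Delta^1_1$, then $V$ can be chosen one-turn. In particular, for $1\le\xi<\omega_1^{CK}$ there are $\mathbf\Sigma^0_\xi$-complete and $\mathbf\Pi^0_\xi$-complete ω-powers of one-counter languages.

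**Theorem C.** The supremum of the Borel ranks of the Borel sets $V^\omega$ is $\delta^1_2$, whether $V$ ranges over one-turn, context-free or recursive languages. It is not attained.

**Theorem D.**

1. The problem "is $V^\omega$ Borel?" is $\Sigma^1_2$-complete, both for context-free and for one-turn $V$.
2. The problem "does this Büchi pushdown automaton accept a Borel set?" is many-one equivalent to the $\Sigma_2$-theory of $(L_{\omega_1},\in)$. In particular, it is $\Sigma^1_3$-complete under the axiom of constructibility.

Theorems B and C settle the two questions above. Theorem D gives the exact degree of the problem shown undecidable in [4].

Several ingredients have precedents. Passing information between consecutive factors, and absorbing malformed words, are ideas from [8]; bad prefixes are used similarly in [17]. Detecting invalid computations with one counter is classical. The operation in §2 is a case of Wadge's addition [18]. The ordinal rank of an ω-power, and the $\Sigma^1_2$ upper bound it gives, go back to Lecomte [13].

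### Facts used

* **(F1)** For Borel sets, either $A\le B$ or $B\le A^c$, and strict Wadge reducibility is well-founded [11, §21.E].
* **(F2)** Every finite Boolean combination of open subsets of $2^\omega$ is Wadge equivalent to an ω-regular set [18, 19]. Every difference of two open sets is Wadge equivalent to the ω-power of a regular language over $\{0,1\}$; the main theorem of [10] covers all seven such degrees.
* **(F3)** If $1\le\xi<\omega_1^{CK}$, every $\Delta^1_1$ set in $\mathbf\Sigma^0_\xi$ has a $\mathbf\Sigma^0_\xi$-code that is $\Delta^1_1$ (Louveau [14]).
* **(F4)** The ranks in an analytic set of well-founded trees or relations on $\omega$ are bounded below $\omega_1$ [11, §31].
* **(F5)** A nonempty $\Pi^1_1$ set of reals has a $\Delta^1_2$ member and a constructible member [16].
* **(F6)** The well-founded part of a model of Kripke–Platek set theory KP collapses to an admissible set. An admissible set contains the rank of each of its members, the order type of each well-ordering in it, and $L_\beta$ for each of its ordinals $\beta$. An infinitary sentence in a countable admissible set $N$ is valid if and only if it has a proof in $N$. See [1].

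## 2. Adding two exits

For $A\subseteq2^\omega$, define a subset of $\{0,1,\top,\bot\}^\omega$ by
$$A^\sharp=A\ \cup\ \{0,1\}^*\top\{0,1,\top,\bot\}^\omega .$$
Thus the first non-binary letter, if there is one, decides membership. We use four simple properties.

* $A\le A^\sharp$.
* $u^{-1}(A^\sharp)=(u^{-1}A)^\sharp$ for binary $u$.
* If $A\le B$ then $A^\sharp\le B^\sharp$. Run the given reduction until a non-binary letter appears, and then repeat that letter.
* Every open set $O$ reduces to $\emptyset^\sharp$, and $O\cup K$ reduces to $\{0^\omega\}^\sharp$ for closed $K$. For the latter, print $\top$ once the current cylinder lies in $O$. Until then, print $0$ if it meets $K$ and $1$ otherwise. The former is similar.

**Lemma 1.** If $B\subseteq2^\omega$ is Borel and not clopen, then $B\equiv A^\sharp$ for some Borel $A$. If $B$ is $\Delta^1_1$, then $A$ can be chosen $\Delta^1_1$.

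*Proof.* The boundary $K$ of $B$ is closed and nonempty. Let $r:2^\omega\to K$ be a continuous retraction and put $A=r^{-1}(B)$.

To reduce $B$ to $A^\sharp$, copy the input until a prefix decides membership in $B$, and then print $\top$ or $\bot$ accordingly. If this never happens, the input lies in $K$, where $A$ and $B$ agree.

To reduce $A^\sharp$ to $B$, print longer and longer prefixes of the image under $r$ while the input is binary. The word printed so far always extends to a point of $K$, so it has extensions both in $B$ and outside $B$. When $\top$ or $\bot$ appears, complete it accordingly. Hence $B\equiv A^\sharp$.

Call a set *small* if it is a finite Boolean combination of open sets. If $B$ is small then so is $A$, and by (F2) we may replace $A$ by an equivalent ω-regular set, which is $\Delta^1_1$.

It remains to show that $B^\sharp\equiv B$ for every Borel $B$ that is not small, since then we can take $A=B$. Suppose not, and use (F1) to take a Wadge-minimal counterexample $B$. Write $B\equiv A^\sharp$. Then $A\le B$, and $A$ is not small, since otherwise $A^\sharp$ would be small. If $A<B$, minimality gives $A\equiv A^\sharp\equiv B$, which is absurd. So $A\equiv B$ and $B^\sharp\equiv A^\sharp\equiv B$, a contradiction. ∎

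## 3. Trees whose nodes define simple sets

For a tree $T$ on $2\times\omega$, let $T(x)=\{t\in\omega^{<\omega}:(x{\restriction}|t|,t)\in T\}$ and
$$A_t=\{x\in 2^\omega: T(x)\text{ has an infinite branch through }t\}.$$
Thus $A_\emptyset$ is the projection $p[T]$. Our ω-power will contain copies of the sets $A_t$, so we need to control all of them.

A *system* consists of a set $I\subseteq\omega$, clopen sets $K_i\subseteq2^\omega$, and sets $S_{i,n}\subseteq\omega$, for $i,n\in\omega$. Its *solution* is the greatest family $(X_i)$ of subsets of $2^\omega$ satisfying
$$X_i=K_i\cap\bigcap_n\ \bigcup_{j\in S_{i,n}}X_j .$$
The solution exists by monotonicity and can be computed separately at each point. Such an equation can express a countable union or a countable intersection of unknowns. It can also express a clopen set, by taking $S_{i,n}=\{i\}$.

**Lemma 2.** For every system there is a tree $T$, uniformly recursive in the system, such that $p[T]=\bigcup_{i\in I}X_i$ and each $A_t$ with $t\neq\emptyset$ is empty or an intersection of finitely many $X_i$.

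*Proof.* Fix a recursive pairing bijection with $\langle k,n\rangle\ge k$. Consider the pairs $(x,\beta)\in2^\omega\times\omega^\omega$ such that

1. $\beta(0)\in I$, and $\beta(\langle k,n\rangle+1)\in S_{\beta(k),n}$ for all $k,n$;
2. $x\in K_{\beta(k)}$ for all $k$.

These pairs are the branches of a tree $T$ recursive in the system.

If $(x,\beta)$ is a branch, then $x\in X_{\beta(k)}$ for all $k$. Indeed, each index in the range of $\beta$ has all its requirements at $x$ met by indices in that range, and the solution is the greatest one.

Conversely, suppose that $t\ne\emptyset$ satisfies condition 1 on its domain and that $x\in\bigcap_{k<|t|}X_{t(k)}$. The equations let us extend $t$ one entry at a time, respecting condition 1 and keeping $x\in X_{\beta(k)}$. This gives a branch.

So $A_t=\bigcap_{k<|t|}X_{t(k)}$ for such $t$, and $A_t=\emptyset$ for all other nonempty $t$. The formula for $p[T]$ follows by taking $|t|=1$. ∎

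**Lemma 3.** Let $A\subseteq2^\omega$ be Borel and not open. There are a tree $T$ with $p[T]=A$ and a point $z\in2^\omega$ such that

> $(*)$ for every $n$, all closed sets and all $A_t$ with $t\ne\emptyset$ reduce to $(z{\restriction}n)^{-1}A$.

If $A$ is $\Delta^1_1$, then $T$ can be chosen recursive.

*Proof.* Let $\xi\ge2$ be least with $A\in\mathbf\Sigma^0_\xi$. Put $\Lambda=\bigcup_{1\le\eta<\xi}\mathbf\Pi^0_\eta$, and let $\check\Lambda$ be the class of complements of its members.

We have $A\notin\check\Lambda$. If $(u0)^{-1}A$ and $(u1)^{-1}A$ both lie in $\check\Lambda$, then so does $u^{-1}A$. Hence there is a $z$ with $(z{\restriction}n)^{-1}A\notin\check\Lambda$ for all $n$. By (F1), every member of $\Lambda$ reduces to each of these sets.

A $\mathbf\Sigma^0_\xi$-code presents $A$ by a well-founded tree of unions and intersections with clopen leaves. Its root is a union, and all its other nodes denote sets in $\Lambda$. Regard these other nodes as a system, with $I$ the set of children of the root. The class $\Lambda$ contains the closed sets and is closed under finite intersections, so Lemma 2 gives a tree $T$ satisfying $(*)$.

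Now let $A$ be $\Delta^1_1$. Then $\xi<\omega_1^{CK}$, and by (F3) we may take the code, and hence $T$, to be $\Delta^1_1$. Identify $T$ with a point of $2^\omega$. The singleton $\{T\}$ is $\Sigma^1_1$, so it is the projection of a $\Pi^0_1$ set $H\subseteq2^\omega\times\omega^\omega$. The set
$$\{(x,(\beta,\tau,\gamma)) : (\tau,\gamma)\in H\ \text{ and }\ \forall n\ (x{\restriction}n,\beta{\restriction}n)\in\tau\}$$
is $\Pi^0_1$. After coding triples coordinatewise, it is the set of branches of a recursive tree $T'$ on $2\times\omega$. The set that $T'$ associates with a finite sequence $(t,\tau_0,\gamma_0)$ is $A_t$ if $(\tau_0,\gamma_0)$ extends to a member of $H$, and is empty otherwise. So $p[T']=A$ and $T'$ satisfies $(*)$. ∎

## 4. From trees to ω-powers

**Proposition 4.** Let $T$ be a tree on $2\times\omega$, let $A=p[T]$, and let $\varepsilon\in\{0,1\}$. There are a language $V\subseteq\{0,1\}^+$ and a word $b_0$ with the following properties.

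* **(a)** $b_0^{-1}V^\omega\equiv A^\sharp$. In particular, $A\le V^\omega$.
* **(b)** If all $A_t$ are Borel, then $V^\omega$ is Borel.
* **(c)** If $(*)$ holds for some $z$ with $\chi_A(z)=\varepsilon$, then $V^\omega\equiv A^\sharp$.
* **(d)** If $T$ is recursive, then $V$ is one-turn. An automaton for $V$ and the word $b_0$ can be computed from $\varepsilon$ and an index of $T$.

When $A$ is a $\Sigma^1_1$ set that is complete analytic, (a) and (d) recover the existence theorem of [4].

We may work over any finite alphabet $\Gamma$ with $N\geq2$ letters. The morphism $h$ sending these letters to $1,01,\dots,0^{N-2}1,0^{N-1}$ induces a homeomorphism $\Gamma^\omega\to2^\omega$. It satisfies $h(V^\omega)=h(V)^\omega$ and preserves one-turn languages.

### The machine

Enumerate $\omega^{<\omega}$ recursively and without repetition as $t_0=\emptyset,t_1,t_2,\dots$. For $j\ge1$, let $\pi(j)$ be the index of the parent of $t_j$. Fix a recursive sequence $(j_n)$ of positive integers in which each positive integer occurs infinitely often.

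We use a counter machine $M$ with registers $r_0,\dots,r_k$, where $k\ge2$, and a finite state set $Q$. Register $r_0$ codes a binary word $u$, through a recursive bijection under which $0$ codes the empty word. There are four special states, which are entered only as described here.

* From $q_{\rm start}$ and from $q_{\rm out}$, the machine goes to $q_{\rm loop}$. From $q_{\rm in}$ it goes to $q_{\rm out}$. These steps change no register.
* At $q_{\rm loop}$ it chooses a bit, by moving to one of two states. It then clears all registers except $r_0$, appends the bit to $u$, and computes $j=j_{|u|}$.
* If now $|t_j|\le|u|$ and $(u{\restriction}|t_j|,t_j)\in T$, it sets $r_1=j$ and $r_2=\pi(j)$ and enters $q_{\rm in}$. We say that it *announces* $t_j$. Otherwise it returns to $q_{\rm loop}$.

For recursive $T$, such a machine can be built effectively from increments, decrements and zero tests [15]. For general $T$ we also allow an instruction that branches according to whether a register codes a member of $T$. We arrange that every configuration has exactly one successor, except those in state $q_{\rm loop}$. These have two successors, with equal register contents.

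Start $M$ in $q_{\rm start}$ or $q_{\rm out}$, with arbitrary register contents and with $r_0$ coding $u$. It then chooses an infinite sequence $x'$ of bits. For $x=ux'$, it announces exactly the nonempty nodes of $T(x)$, each infinitely often.

### The language

Let $C=\{c_0,\dots,c_k\}$. Let $\Gamma_0$ consist of $Q$, $C$ and two bracket letters $[$ and $]$. Put $\Gamma=\Gamma_0\cup\{\dagger\}$. For $v\in C^*$, let $|v|_i$ be the number of occurrences of $c_i$ in $v$.

A *block* is a word $[qv]$ with $q\in Q$ and $v\in C^*$. It represents the configuration with state $q$ and $r_i=|v|_i$. A block *follows* another if it represents a successor configuration.

The set $E\subseteq\Gamma_0^+$ of *errors* consists of:

* the two-letter words over $\Gamma_0$ that occur in no concatenation of blocks;
* the words $bw$, where $b$ is a block and $w$ is a prefix of some block, but of no block that follows $b$.

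The *entry blocks* are $b_0=[q_{\rm start}]$, which has *index* $0$, and the blocks $[q_{\rm out}v]$ with $|v|_1\ge1$, which have index $|v|_1$.

A *link* is a word $b\,w\,[q_{\rm in}v]$, where $b$ is an entry block, $w\in\Gamma_0^*$, $v\in C^*$, and $|v|_2$ equals the index of $b$. Let $R$ be the set of links.

Let $W$ be $R\cup C$, together with the two-letter word $[q_{\rm out}$ if $\varepsilon=1$. Define
$$U=\Gamma_0^*E\ \cup\ Q\ \cup\ \{\dagger\},\qquad V=W\ \cup\ U\Gamma^*.$$

### Proof of (d)

One-turn languages include the regular languages. They are effectively closed under finite unions and under concatenation with regular languages. So it suffices to treat $R$ and the errors of the second kind.

Recognising a link requires at most one comparison of two letter counts, which takes one turn.

For the errors, let $b=[qv]$. The possible next states, and the register changes $\delta_i\in\{-1,0,1\}$, depend only on $q$ and on which letters occur in $v$. Let $w$ be $[q'v'$ or $[q'v']$. Then $bw$ is an error exactly when one of the following holds:

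* $q'$ is not a possible next state;
* $|v'|_i>|v|_i+\delta_i$ for some $i$;
* $w$ is a complete block and $|v'|_i<|v|_i+\delta_i$ for some $i$.

An automaton guesses the case and $i$, and checks it with one turn.

### The structure of $V^\omega$

Call a finite or infinite word *clean* if it contains neither $\dagger$ nor an error as a factor.

Suppose that a clean infinite word contains a block $b$. The letters after $b$ must spell prefixes of blocks that follow $b$. Such blocks have bounded length, so one of them is eventually completed. By induction, the word from $b$ onwards is a sequence of blocks representing an infinite computation of $M$.

**Step 1.** *$V^\omega=W^\omega\cup O$, where $O$ is the open set $W^*U\Gamma^\omega$.*

The inclusion $\subseteq$ is clear. For the converse it suffices to show that every $y\in U\Gamma^\omega$ lies in $V^\omega$.

If words of $U$ begin at infinitely many positions of $y$, then $y\in(U\Gamma^*)^\omega$. Otherwise some suffix of $y$ contains no state, no $\dagger$ and no error. This suffix contains no opening bracket, which would have to be followed by a state. It therefore contains no closing bracket, which would have to be followed by an opening one. So $y\in U\Gamma^*C^\omega\subseteq V^\omega$.

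**Step 2.** *If $p$ is not clean but all its proper prefixes are clean, then $p\Gamma^\omega$ is contained in $V^\omega$ or disjoint from it.*

If $p$ ends in an error, then $p\in U$ and Step 1 applies. Otherwise $p$ ends in $\dagger$, so no extension of $p$ lies in $W^\omega$. In a word of $W^*U$, the letter $\dagger$ can occur only last. So an infinite extension of $p$ lies in $V^\omega$ if and only if $p$ has a prefix in $W^*U$.

**Step 3.** *Suppose that a word contains no error, and that each of its letters from $Q\cup\{\dagger\}$ is immediately preceded by an opening bracket. Then it has no prefix in $W^*U$.*

This holds because no word of $W$ ends in an opening bracket. In particular, a clean infinite word that begins with a bracket is not in $O$.

**Step 4.** *Let $Z=[q_{\rm out}C^\omega$, and let $Y$ be the set of infinite words that begin with an entry block. Then $Z\subseteq V^\omega$ if $\varepsilon=1$, and $Z\cap V^\omega=\emptyset$ if $\varepsilon=0$. Outside $Y\cup Z$, the set $V^\omega$ agrees with $O\cup C^\omega$. A clean word in $Y$ lies in $V^\omega$ if and only if it lies in $R^\omega$.*

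A word of $W^\omega$ that is not clean contains an error and no $\dagger$, so it lies in $O$.

Now factor a clean infinite word $y$ into words of $W$. After a factor from $W\setminus R$, the next letter is in $C$ or is a closing bracket. No word of $W$ begins with a closing bracket, so all later factors lie in $C$. If any factor is a link, then $y$ contains a block, hence infinitely many blocks, and so every factor is a link.

Thus $y\in R^\omega\subseteq Y$, or $y\in C^\omega$, or $\varepsilon=1$ and $y\in Z$. The words of $Z$ are clean, so all the assertions follow from Steps 1 and 3.

**Step 5.** *If $b$ is an entry block of index $j$, then $b^{-1}V^\omega\le(A_{t_j})^\sharp$.*

Let $u$ be the word coded by $r_0$ in $b$. A clean infinite word $y$ beginning with $b$ represents a computation, and so determines $x=ux'\in2^\omega$. We claim that
$$y\in V^\omega\iff x\in A_{t_j}.\tag{1}$$
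By Step 4, the left side is equivalent to $y\in R^\omega$.

Suppose that $y$ is factored into links. The first link ends with a $q_{\rm in}$-block in which $r_2=j$. This block announces a child $t_{j'}\in T(x)$ of $t_j$. The next block has state $q_{\rm out}$ and $r_1=j'$, so the second link ends by announcing a child of $t_{j'}$. Continuing, we obtain an infinite branch of $T(x)$ through $t_j$.

Conversely, suppose that such a branch exists. Each of its nodes beyond $t_j$ is announced infinitely often, so we can choose announcements of these nodes in order. Cutting $y$ after each chosen $q_{\rm in}$-block factors it into links. This proves (1).

The reduction now prints $u$, and then prints the bits chosen by the machine for as long as the word, with $b$ prefixed, is clean. At the first prefix that is not clean, it prints $\top^\omega$ or $\bot^\omega$ according to Step 2. On clean words it prints infinitely many bits, so it is total and continuous. It is correct by (1).

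### Proof of (a)

Step 5 gives $b_0^{-1}V^\omega\le A^\sharp$. For the converse, print blocks that continue the computation from $b_0$. After each $q_{\rm loop}$-block, read one input letter.

* If it is a bit, use it as the machine's choice.
* If it is $\top$, print a second closing bracket and continue arbitrarily. This creates an error, so the word is accepted by Step 1.
* If it is $\bot$, print $[\dagger$ and continue arbitrarily. The word is rejected by Steps 2 and 3.

On binary inputs the reduction is correct by (1).

### Proof of (b)

By Step 5, $V^\omega\cap Y$ is a countable union of Borel sets. By Step 4, $V^\omega\setminus Y$ is Borel.

### Proof of (c)

By (a), $A^\sharp\le V^\omega$. We define the converse reduction separately on three clopen sets.

On $b_0\Gamma^\omega$, use (a).

On the words that begin with neither $b_0$ nor $[q_{\rm out}$, the set $V^\omega$ agrees with $O\cup C^\omega$. This is a union of an open and a closed set, so it reduces to $\{0^\omega\}^\sharp$, and hence to $A^\sharp$ by $(*)$.

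It remains to treat $[q_{\rm out}\Gamma^\omega$. Each word in this set, apart from those in $Z$, has a unique prefix $p=[q_{\rm out}vs$ with $v\in C^*$ and $s\in\Gamma\setminus C$. If $p$ is an entry block, then $p^{-1}V^\omega\le(A_t)^\sharp$ for some $t\ne\emptyset$, by Step 5. Otherwise $p^{-1}V^\omega$ is open by Step 4, so it reduces to $\emptyset^\sharp$. In both cases, $(*)$ gives a continuous reduction $f_p$ of $p^{-1}V^\omega$ to
$$\big((z{\restriction}|v|)^{-1}A\big)^\sharp=(z{\restriction}|v|)^{-1}(A^\sharp).$$
Send $py$ to $(z{\restriction}|v|)f_p(y)$, and send every point of $Z$ to $z$.

This map is continuous off $Z$. It is also continuous at the points of $Z$, because every word in $[q_{\rm out}C^n\Gamma^\omega$ is sent to an extension of $z{\restriction}n$. It is correct on $Z$ because $\chi_A(z)=\varepsilon$. This proves Proposition 4. ∎

### Proof of Theorems A and B

If $B$ is a difference of two open sets, apply (F2).

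Otherwise write $B\equiv A^\sharp$ by Lemma 1. The set $A$ is not open. Indeed, if $A=P2^\omega$ with $P\subseteq\{0,1\}^*$, then $A^\sharp$ consists of the words that have a prefix in $P\cup\{0,1\}^*\top$ and none in $\{0,1\}^*\bot$. This is a difference of two open sets.

Take $T$ and $z$ from Lemma 3, and put $\varepsilon=\chi_A(z)$. Proposition 4(c) gives $V^\omega\equiv A^\sharp\equiv B$. If $B$ is $\Delta^1_1$, we may take $A$ to be $\Delta^1_1$ and $T$ recursive, so $V$ is one-turn by (d). ∎

## 5. Borel ranks

**Lemma 5.** The statement "$V^\omega$ is Borel" is $\Sigma^1_2$, uniformly in an index of a recursive language $V\subseteq\Gamma^+$. When it holds, $V^\omega$ has Borel rank less than $\delta^1_2$.

*Proof.* Define a decreasing sequence by $D_0=\Gamma^\omega$, $D_{\alpha+1}=VD_\alpha$, and intersections at limit stages. By induction, $V^\omega\subseteq D_\alpha$ and $D_\alpha\in\mathbf\Sigma^0_{\alpha+1}$.

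For an infinite word $y$, consider the tree of finite sequences of words of $V$ whose concatenation is a prefix of $y$. It is ill-founded exactly when $y\in V^\omega$. It is well-founded of rank $\alpha$ exactly when $y\in D_\alpha\setminus D_{\alpha+1}$.

If $V^\omega$ is Borel, (F4) therefore gives a countable $\alpha$ with $D_\alpha=D_{\alpha+1}$. Conversely, $D_\alpha=VD_\alpha$ implies $D_\alpha\subseteq V^\omega$, so that $V^\omega=D_\alpha\in\mathbf\Sigma^0_{\alpha+1}$. Hence $V^\omega$ is Borel if and only if the set
$$\{w: w\text{ codes a well-ordering and }D_{|w|}=D_{|w|+1}\}$$
is nonempty, where $|w|$ denotes the order type.

For well-orderings $w$, the relation $y\in D_{|w|}$ is uniformly $\Delta^1_1$ in $(y,w)$, by recursion along $w$. So the displayed set is uniformly $\Pi^1_1$, which proves the first assertion. If the set is nonempty, it has a $\Delta^1_2$ member $w$ by (F5), and then $|w|+1<\delta^1_2$. ∎

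**Lemma 6.** From an index of a $\Pi^1_1$ set $P\subseteq2^\omega$ one can compute an index of a recursive tree $T$ with these properties.

1. If $P\ne\emptyset$, then all the sets $A_t$ are Borel.
2. If $\kappa>\omega$ is a countable admissible ordinal and $P\cap L_\kappa=\emptyset$, then $p[T]$ is $\mathbf\Sigma^0_\xi$-hard for all $1\le\xi<\kappa$.

*Proof.* Fix a recursive tree $S$ such that $y\in P$ if and only if $S(y)$ is well-founded. Let $\theta$ be the set-theoretic sentence

> there are $y\in2^\omega$ and a function from $S(y)$ to the ordinals that strictly decreases along proper extensions.

Let $\mathcal M$ be the set of relations $\lhd\subseteq\omega\times\omega$ such that $(\omega,\lhd)$ is an ω-model of $\mathrm{KP}+\mathrm{Infinity}+\neg\theta$. Satisfaction of each axiom, and the assertion that every natural number of the model is standard, can be written out using countable unions and intersections of clopen conditions. This gives a recursive Borel code for $\mathcal M$, uniformly in $S$.

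Let $J=(\omega^3)^{<\omega}$. We work in the space of pairs $(\lhd,x)\in2^{\omega\times\omega}\times2^J$, recursively identified with $2^\omega$. Put $\mathcal M'=\mathcal M\times2^J$. For $a\in\omega$ and $p\in J$, let $(G_{a,p})$ be the greatest solution of
$$G_{a,p}=\mathcal M'\cap\Big(\{x(p)=1\}\ \cup\ \bigcup_{b,n}\Big(\{b\lhd a\}\cap\bigcap_m G_{b,\,p^\frown(b,n,m)}\Big)\Big).\tag{2}$$
Introduce further unknowns for the subexpressions of (2) and for the nodes of the code of $\mathcal M'$. This gives a recursive system. Lemma 2 yields a recursive tree $T$ with $p[T]=G_{0,\emptyset}$.

*Proof of 1.* By (F5), some $y\in P$ is constructible. Then $y$ and the rank function of $S(y)$ belong to $L_\beta$ for some countable $\beta$.

Let $\lhd\in\mathcal M$. If its well-founded part had an element of rank at least $\beta$, then by (F6) it would contain $L_\beta$. The model would then satisfy $\theta$, by absoluteness of bounded formulas. So every well-founded element of every model in $\mathcal M$ has rank less than $\beta$.

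For countable $\alpha$, let $N_{a,\alpha}$ be the Borel set of $(\lhd,x)\in\mathcal M'$ such that $a$ is well-founded of rank less than $\alpha$. By induction on $\alpha$, all the sets $G_{a,p}\cap N_{a,\alpha}$ are Borel. At limit stages we take countable unions. On $N_{a,\alpha+1}$ we use (2), in which each $G_{b,p'}$ may be replaced by $G_{b,p'}\cap N_{b,\alpha}$.

If $\lhd\in\mathcal M$ and $a$ is ill-founded, then $(\lhd,x)\in G_{a,p}$ for all $x$ and $p$. This is because every ill-founded element has an ill-founded predecessor, and we took the greatest solution. Therefore
$$G_{a,p}=(G_{a,p}\cap N_{a,\beta})\ \cup\ (\mathcal M'\setminus N_{a,\beta})$$
is Borel. So all unknowns of the system have Borel values, and every $A_t$ is Borel by Lemma 2.

*Proof of 2.* The structure $L_\kappa$ satisfies $\neg\theta$, since a witness $y$ would belong to $P$. Choose $\lhd\in\mathcal M$ with $(\omega,\lhd)\cong(L_\kappa,\in)$, such that $0$ corresponds to the ordinal $\xi$. Since $\lhd$ is well-founded, induction on the rank of $a$ shows that the condition $(\lhd,x)\in G_{a,p}$ depends only on the coordinates of $x$ at $p$ and its extensions. It also shows that the condition fails when these coordinates are all $0$.

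Let $\mathbf\Sigma^0_0$ denote the clopen sets. We prove the following by induction on the rank $\eta$ of $a$. For every $p$ and every $\mathbf\Sigma^0_\eta$ set $D\subseteq2^\omega$, there is a continuous map $y\mapsto x_y$ with
$$y\in D\iff(\lhd,x_y)\in G_{a,p}.$$

If $\eta=0$, put $x_y(p)=\chi_D(y)$ and set the other coordinates to $0$.

If $\eta>0$, write $D=\bigcup_n\bigcap_mD_{n,m}$ with $D_{n,m}\in\mathbf\Sigma^0_{\eta_n}$ and $\eta_n<\eta$. Choose $b_n\lhd a$ of rank at least $\eta_n$. On $p^\frown(b_n,n,m)$ and its extensions, use the map that the induction hypothesis gives for $b_n$ and $D_{n,m}$. These sets of coordinates are pairwise disjoint. Set all other coordinates to $0$. Equation (2) gives the required equivalence.

Taking $a=0$ and $p=\emptyset$ completes the proof. ∎

### Proof of Theorem C

Lemma 5 gives the strict upper bound.

For the lower bound, let $\omega\le\alpha<\delta^1_2$, and let $w$ be a $\Delta^1_2$ well-ordering of type $\alpha$. The least ordinal $\kappa$ not recursive in $w$ is admissible and exceeds $\alpha$. It has a code $w'$ recursive in the hyperjump of $w$, so $w'$ is $\Delta^1_2$.

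The singleton $\{w'\}$ is therefore $\Sigma^1_2$. Hence there is a nonempty $\Pi^1_1$ set $P\subseteq 2^\omega$ all of whose members have the form $w'\oplus y$. By (F6), $w'\notin L_\kappa$, so $P\cap L_\kappa=\emptyset$.

Apply Lemma 6 and then Proposition 4. We obtain a one-turn language $V$ such that $V^\omega$ is Borel and $\mathbf\Sigma^0_\alpha$-hard. Its Borel rank is thus at least $\alpha$. ∎

Theorem C shows that Theorem B cannot be extended to all Borel $\Sigma^1_1$ sets, since $\delta^1_2<\gamma^1_2$. It also shows that non-Borel ω-powers are needed even to describe some Borel languages.

**Corollary 7.** There is a Borel ω-CFL such that, in each of its representations $\bigcup_{i\le n}U_iV_i^\omega$ with context-free $V_i$, some $V_i^\omega$ is not Borel.

*Proof.* By [5, 12] there is a Borel ω-CFL of rank greater than $\delta^1_2$. If all the $V_i^\omega$ were Borel, they would lie in a common class $\mathbf\Sigma^0_\xi$ with $\xi<\delta^1_2$. So would $\bigcup_iU_iV_i^\omega$, a contradiction. ∎

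## 6. Proof of Theorem D

**Part 1.** The upper bound is Lemma 5. For hardness, recall that nonemptiness of a $\Pi^1_1$ set $P$, given by an index, is $\Sigma^1_2$-complete. Compute $T$ from $P$ by Lemma 6, and a one-turn $V$ from $T$ by Proposition 4.

If $P\neq\emptyset$, then $V^\omega$ is Borel. If $P=\emptyset$, then Lemma 6(2) applies to every countable admissible $\kappa>\omega$. In that case $V^\omega$ is $\mathbf\Sigma^0_\xi$-hard for every countable $\xi$, so it is not Borel.

**Part 2.** From a Büchi pushdown automaton one computes a recursive tree whose projection is its language, after recoding the alphabet. Conversely, from a recursive tree $T$, Proposition 4 and the standard effective closure properties of ω-CFLs give a Büchi pushdown automaton for $V^\omega\cap b_02^\omega$. By (a), this set is Borel if and only if $p[T]$ is. So it suffices to classify the question "is $p[T]$ Borel?" for recursive trees $T$.

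*Reduction to the $\Sigma_2$-theory.* Define infinitary propositional formulas in the bits of $x$ by
$$\varphi_{t,\alpha}\ =\ \text{“}t\notin T(x)\text{”}\ \vee\ \bigvee_{\alpha'<\alpha}\ \bigwedge_n\varphi_{t^\frown n,\alpha'} .$$
The formula $\varphi_{\emptyset,\alpha}$ says that $T(x)$ is empty or well-founded of rank less than $\alpha$. By (F4), $p[T]$ is Borel if and only if there is a countable $\alpha$ such that $\varphi_{\emptyset,\beta}\to\varphi_{\emptyset,\alpha}$ is valid for all countable $\beta$.

These formulas are defined by $\Sigma$-recursion, so the implication belongs to every admissible set containing $\omega$, $\alpha$ and $\beta$. Every member of $L_{\omega_1}$ is countable and belongs to an admissible set in $L_{\omega_1}$. By the completeness theorem in (F6), $p[T]$ is therefore Borel if and only if $L_{\omega_1}$ satisfies:

> there is an ordinal $\alpha$ such that every admissible set $N$ containing $\omega$ and $\alpha$ contains, for each ordinal $\beta\in N$, a proof of $\varphi_{\emptyset,\beta}\to\varphi_{\emptyset,\alpha}$.

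The condition on $\alpha$ and $N$ involves only bounded quantifiers and satisfaction in $N$, so it is $\Delta_1$. The sentence is thus $\Sigma_2$, and it is computable from an index of $T$.

*Reduction from the $\Sigma_2$-theory.* Let $\sigma$ be a $\Sigma_2$ sentence. Let $P_\sigma$ be the set of relations on $\omega$ that are well-founded models of KP, the axiom of constructibility and $\neg\sigma$. This set is $\Pi^1_1$, uniformly in $\sigma$. Its members are the copies of the countable admissible sets $L_\kappa$ that satisfy $\neg\sigma$.

If $L_{\omega_1}\models\sigma$, then $\sigma$ holds in every countable $L_\kappa$ containing a fixed witness, because $\Pi_1$ formulas persist downwards. So $P_\sigma$ is a countable union of isomorphism classes. Each such class is Borel by Scott's theorem [11, §16], so $P_\sigma$ is Borel.

If $L_{\omega_1}\models\neg\sigma$, then $P_\sigma$ contains copies of all countable $L_\kappa\prec L_{\omega_1}$. Such $\kappa$ are unbounded in $\omega_1$, so $P_\sigma$ is not Borel, by (F4).

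A recursive tree projecting to the complement of $P_\sigma$ gives the reduction.

Finally, under the axiom of constructibility, $L_{\omega_1}$ is the set of hereditarily countable sets. The sets of integers that are $\Sigma_2$-definable over it without parameters are then exactly the $\Sigma^1_3$ sets, so its $\Sigma_2$-theory is $\Sigma^1_3$-complete. ∎
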